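\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\PGO}{PGO}
\newcommand{\pf}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\qf}[1]{\langle #1 \rangle}
\newcommand{\Nb}{\overline{N}}

\begin{document}

\title[Norm Groups and Virtual Cohomological Dimension]{Norm Groups of Homogeneous Spaces and Virtual Cohomological Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k$ be a field of characteristic zero and virtual cohomological dimension $\leq q+1$. Let $X$ be a homogeneous space under a connected linear algebraic group over $k$. We show that a symbol in the Milnor group $K_q(k)$ is a norm from $X$ as soon as it is one over each real closure of $k$. In virtual cohomological dimension $\leq 2$ we deduce the norm principle for groups of type $E_7$, and we determine the fields over which $R$-equivalence is trivial on all absolutely simple adjoint classical groups.
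\end{abstract}

\maketitle

\section*{Introduction}

All fields in this paper have characteristic zero. For a variety $X$ over a field $k$, the \emph{norm group} $N_q(X/k)$ of Kato and Kuzumaki \cite{KK} is the subgroup of the Milnor group $K_q(k)$ generated by the norms from the finite extensions of $k$ over which $X$ has a point. As far as we know, the following question has remained open for formally real fields.

\bigskip

\begin{description}
\item[Q] Let $k$ have virtual cohomological dimension $\leq q+1$ and let $X$ be a homogeneous space under a connected linear algebraic $k$-group. If $X$ has a point over every real closure of $k$, is $N_q(X/k)=K_q(k)$? If $q=1$ and $X$ is arbitrary, is $N_1(X/k)$ cut out by sign conditions, as in the theorem of Hasse, Schilling and Maass on reduced norms?
\end{description}

\bigskip

Suppose first that $k$ has no orderings. Then the answer is positive. For $q=1$ this is due to Merkurjev and Suslin for Severi--Brauer varieties, to Gille \cite{Gille01} for varieties of Borel subgroups, and to Wittenberg \cite{Wittenberg} over $p$-adic fields and totally imaginary number fields. Izquierdo and Lucchini Arteche \cite{ILA1} proved the general case and showed that the property characterizes cohomological dimension.

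Much less is known in the presence of orderings. The case $q=0$ follows from Scheiderer's Hasse principle \cite{Scheiderer}. For $q=1$, Bayer and Parimala \cite{BP} treated reduced norms and spinor norms, that is, Severi--Brauer varieties and quadrics. Over number fields there is also the local-global principle of Kato and Saito \cite{KS}.

We answer both parts of {\bf Q} positively, with no restriction on the group or on the stabilizers. They are special cases of the following statement.

\begin{theorem}\label{intro1}
Let $q\geq 0$ and let $X$ be a variety over a field $k$. Assume that either
\begin{enumerate}
\item $\vcd(k)\leq q+1$ and $X$ is a homogeneous space under a connected linear algebraic group, or
\item $\vcd(k)\leq q+2$ and $X$ is a principal homogeneous space under a simply connected semisimple group with no factor of type $E_6$, $E_7$ or $E_8$.
\end{enumerate}
Then a symbol in $K_q(k)$ lies in $N_q(X/k)$ if and only if it lies in $N_q(X/k_v)$ for every real closure $k_v$ of $k$.
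\end{theorem}

Taking $q=1$ gives a Hasse--Schilling--Maass theorem for all homogeneous spaces.

\begin{corollary}\label{intro2}
Let $\vcd(k)\leq 2$ and let $X$ be a homogeneous space under a connected linear algebraic $k$-group. Then $N_1(X/k)$ consists of the elements of $k^\times$ which are positive at every ordering $v$ with $X(k_v)=\emptyset$.
\end{corollary}

For $q\geq 2$ we can also treat arbitrary elements of $K_q(k)$, rather than symbols, in several cases (Corollary \ref{basic}). We do not know whether this is possible for every $X$.

We give two applications. The first concerns the norm principle for reductive groups. Barquero and Merkurjev \cite{BM} proved it over any field for groups with no component of type $D_n$, $E_6$ or $E_7$, and Scavia \cite{Scavia} has added the spinor groups of quadratic forms. In virtual cohomological dimension $\leq 2$, the classical types can be handled through the Hasse principle of \cite{BP}, as in \cite[Proposition 6.2]{BCM}, and type $E_6$ through \cite{Gille01}. The new cases below are $E_7$ and trialitarian $D_4$. We write SAP for the strong approximation property for orderings.

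\begin{theorem}\label{intro3}
Let $\vcd(k)\leq 2$ and let $H$ be a connected reductive $k$-group. Assume that the trialitarian factors of $H$, if there are any, are defined over SAP fields. Then $N_{L/k}(\varphi(H(L)))\subset\varphi(H(k))$ for every homomorphism $\varphi$ from $H$ to a torus and every finite extension $L/k$.
\end{theorem}

The second concerns $R$-equivalence on an adjoint classical group $G$ over a field with $\vcd(k)\leq 2$. Kulshrestha and Parimala \cite{KP} proved that $G(k)/R$ is trivial in types $A$, $B$ and $C$. In type $D$ they assumed that $k$ and all its multiquadratic extensions are SAP. We find the exact condition.

\begin{theorem}\label{intro4}
Let $\vcd(k)\leq 2$. Then $G(k)/R$ is trivial for every absolutely simple adjoint classical $k$-group $G$ if and only if $k$ is SAP.
\end{theorem}

Type $D$ is also the subject of \cite{AP}, which we have not been able to consult and do not use. If, as we recall, that paper asserts triviality with no hypothesis on the orderings, then Lemma \ref{example} shows that the assertion must be corrected.

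The proof of Theorem \ref{intro1} is modelled on the transfer principle of Izquierdo and Lucchini Arteche \cite[Theorems B and C]{ILA2}, which lowers the cohomological dimension $n$ of a field while keeping a given scalar a norm. That principle needs $H^{n+1}(k,\mathbb Z/2)=0$, which never holds for a formally real field. Our main observation is that changing one sign in a Pfister form gives a quadric whose norm group is controlled by the cohomology of $k(\sqrt{-1})$ alone. A tower of function fields of quadrics, in the manner of Merkurjev \cite{MerkurjevU}, then lowers the virtual cohomological dimension.

\section{Milnor $K$-Theory and Norm Groups}

We begin by fixing notation and listing the formal properties of norm groups.

We put $\vcd(k)=\cd(k(\sqrt{-1}))$ and $\vcd_2(k)=\cd_2(k(\sqrt{-1}))$. Neither number increases under algebraic extension. A field is \emph{$2$-special} if its absolute Galois group is a pro-$2$-group. The fixed field of a $2$-Sylow subgroup of the absolute Galois group of $k$ is $2$-special and is a directed union of extensions of $k$ of odd degree. We call it a \emph{$2$-special closure} of $k$.

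Write $H^n(k)$ for $H^n(k,\mathbb Z/2)$ and $(a_1,\dots,a_n)$ for the cup product of the classes of $a_1,\dots,a_n\in k^\times$. By Voevodsky's theorem \cite{Voevodsky}, sending the \emph{symbol} $\{a_1,\dots,a_n\}$ to $(a_1,\dots,a_n)$ gives an isomorphism $K_n(k)/2\cong H^n(k)$. It carries norms to corestrictions \cite[\S 7.5]{GS}. By convention the only symbol in $K_0(k)=\mathbb Z$ is $1$. If $K$ is $2$-special and $H^n(K)=0$, then $\cd(K)\leq n-1$ \cite[I.4.1, Proposition 21]{Serre}.

If $E/K$ is a quadratic extension, the sequence
\[
H^n(K)\xrightarrow{\ \res\ }H^n(E)\xrightarrow{\ \cores\ }H^n(K)
\]
is exact. Moreover, for $n\geq 1$ the group $H^n(E)$ is generated by the classes $(x,a_2,\dots,a_n)$ with $x\in E^\times$ and $a_j\in K^\times$ \cite[Chapter I, \S 5]{BT}.

Let $X$ be a $k$-scheme of finite type. For an extension $L/k$ we write $N_q(X/L)$ for $N_q(X_L/L)$, and we let $\Nb_q(X/L)$ be its image in $H^q(L)$. Transitivity of norms and the projection formula give the following.

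\begin{itemize}
\item[(N1)] If $L/k$ is finite, then $N_{L/k}(N_q(X/L))\subset N_q(X/k)$.
\item[(N2)] $H^1(k)\cup\Nb_{q-1}(X/k)\subset\Nb_q(X/k)$.
\item[(N3)] If there is a $k$-morphism $X\to Y$, then $N_q(X/k)\subset N_q(Y/k)$.
\item[(N4)] Let $X\to Y$ be a $k$-morphism. If $\Nb_1(Y/k)=H^1(k)$ and $\Nb_1(X_y/k(y))=H^1(k(y))$ for every closed point $y$ of $Y$, then $\Nb_1(X/k)=H^1(k)$.
\end{itemize}

A \emph{homogeneous space} under a $k$-group $G$ is a nonempty $k$-variety with an action of $G$ which is transitive on geometric points. We say that $X$ is of \emph{class $1$} if it is a homogeneous space under a connected linear algebraic group. We say that $X$ is of \emph{class $2$} if it is a principal homogeneous space under a simply connected semisimple group with no factor of type $E_6$, $E_7$ or $E_8$.

\begin{theorem}[Izquierdo, Lucchini Arteche]\label{ILA}
Let $X$ be of class $d$ over a field $k$ with $\cd(k)\leq q+d$. Then $N_q(X/k)=K_q(k)$. Conversely, if $N_q(X/L)=K_q(L)$ for every finite extension $L/k$ and every $X$ of class $1$ over $L$, then $\cd(k)\leq q+1$.
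\end{theorem}

For $d=1$ and for the converse this is \cite[Main Theorem]{ILA1}. For $d=2$ it is contained in the corollary to \cite[Theorem D]{ILA2}.

\section{Real Closures and Hasse Principles}

Next we collect what we need about orderings; see \cite[Chapter VIII]{Lam}.

Let $\Omega(k)$ be the set of orderings of $k$, and let $k_v$ be the real closure of $k$ at $v$. The sets $\{c<0\}=\{v: c<_v0\}$, for $c\in k^\times$, form a subbasis of a profinite topology on $\Omega(k)$. For a $k$-scheme $X$ of finite type put
\[
\Omega_X=\{v\in\Omega(k): X(k_v)=\emptyset\}.
\]
This set is closed. Indeed, $X(k_v)\neq\emptyset$ exactly when $v$ extends to the residue field of a closed point of $X$, and the orderings which extend to a given finite extension form an open set.

The field $k$ is \emph{SAP} if for any two disjoint closed subsets of $\Omega(k)$ there is an element of $k^\times$ which is positive on the first and negative on the second. Fields without orderings are SAP. The family of sets $\{c<0\}$ is stable under complement, so if it is also stable under intersection it contains every clopen set. Hence, if $k$ is not SAP, there are $x,y\in k^\times$ such that $\{x<0\}\cap\{y<0\}$ is not of the form $\{c<0\}$.

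For $\alpha\in K_q(k)$ let $\sgn_v(\alpha)$ be its image in $H^q(k_v)=\mathbb Z/2$. The sign of $\{c_1,\dots,c_q\}$ is nonzero exactly when all the $c_j$ are negative at $v$. Let $X$ be nonempty. Then $N_q(X/k_v)$ equals $K_q(k_v)$ if $v\notin\Omega_X$. If $v\in\Omega_X$ it is the group of norms from $k_v(\sqrt{-1})$, which is $2K_q(k_v)$. So $\alpha$ lies in $N_q(X/k_v)$ for all $v$ if and only if $\sgn_v(\alpha)=0$ for all $v\in\Omega_X$. We then call $\alpha$ a \emph{local norm} from $X$. By the base change formula for norms, every element of $N_q(X/k)$ is a local norm.

As usual, groups of trialitarian type $D_4$ are not counted as classical.

\begin{theorem}\label{HP}
Let $X$ be a variety over a field $K$ with $\Omega_X=\emptyset$. Then $X(K)\neq\emptyset$ in each of the following cases.
\begin{enumerate}
\item \textup{(Scheiderer \cite[Corollary 6.2]{Scheiderer})} $\vcd(K)\leq 1$ and $X$ is a homogeneous space under a connected linear algebraic group.
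\item \textup{(Bayer and Parimala \cite{BP})} $\vcd(K)\leq 2$ and $X$ is a principal homogeneous space under a simply connected semisimple group whose simple factors are classical or of type $G_2$ or $F_4$.
\end{enumerate}
\end{theorem}

\section{Pfister Forms}

Our reference for quadratic forms is \cite{Lam}. All forms are nondegenerate.

For a form $\phi$ over $k$ of dimension $\geq 2$, let $D(\phi)$ be its set of nonzero values and let $Z_\phi$ be its projective quadric. Let $S(\phi)$ be the inverse image of $\Nb_1(Z_\phi/k)$ in $k^\times$. It is a group containing the squares, and it equals $k^\times$ if $\phi$ is isotropic. We will use the following facts.

\begin{itemize}
\item[(P1)] If $x,y\in D(\phi)$, then $xy\in S(\phi)$.
\end{itemize}

\noindent
To see this, assume that $\phi$ is anisotropic and that $xy$ is not a square. Two vectors with values $x$ and $y$ span a subform $x\qf{1,-e}$. Then $xy$ is a norm from $k(\sqrt e)$, and $\phi$ is isotropic over this field.

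The $n$-fold \emph{Pfister form} $\pf{a_1,\dots,a_n}$ is the tensor product of the forms $\qf{1,-a_j}$. A Pfister form $\pi$ can be written as $\qf{1}\perp\pi'$. It is hyperbolic as soon as it is isotropic, and $b\pi\cong\pi$ for every $b\in D(\pi)$. If $n\geq 2$, then $\pi$ has determinant $1$, and $\pi'$ is isotropic whenever $\pi$ is.

\begin{itemize}
\item[(P2)] $\pf{a_1,\dots,a_n}$ is hyperbolic if and only if $(a_1,\dots,a_n)=0$.
\item[(P3)] If $n\geq 2$ and $\pi$ is hyperbolic over $k(\sqrt{-1})$, then $1\in D(\pi')$.
\end{itemize}

\noindent
Statement (P2) is a standard consequence of Voevodsky's theorem and the Arason--Pfister Hauptsatz. Statement (P3) is clear if $\pi$ is isotropic. Otherwise $\pi$ has a subform $b\qf{1,1}$ by \cite[VII.3.1]{Lam}. Then $\pi\cong b\pi$ has the subform $\qf{1,1}$, and Witt cancellation applies.

Finally we set
\[
\pi^\sharp=\qf{-1}\perp\pi'.
\]
This is a twisted Pfister form of the kind studied by Hoffmann \cite{Hoffmann}. It becomes isometric to $\pi$ over $k(\sqrt{-1})$.

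\section{Main Result}

\noindent
The proof of Theorem \ref{intro1} rests on four lemmas.

\begin{lemma}\label{quadrics}
Let $n\geq 2$ and let $L$ be a field with $H^{n+1}(L(\sqrt{-1}))=0$. Let $\pi=\pf{a_1,\dots,a_n}$ be a Pfister form over $L$.
\begin{enumerate}
\item If $a_1$ is a sum of two squares in $L$, then $S(\pi)=L^\times$.
\item In all cases $S(\pi^\sharp)=L^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c\in L^\times$ and put $\rho=\pf{c,a_1,\dots,a_n}=\pi\perp-c\pi$.

(1) We claim that $(c,a_1,\dots,a_n)=0$. This is the hypothesis if $\sqrt{-1}\in L$. Otherwise $a_1$ is the norm of some $x\in L(\sqrt{-1})^\times$, and
\[
(c,a_1,\dots,a_n)=\cores\,(c,x,a_2,\dots,a_n)=0.
\]
By (P2) the form $\rho$ is hyperbolic, so $\pi\cong c\pi$. Thus $1$ and $c$ are values of $\pi$, and $c\in S(\pi)$ by (P1).

(2) We may assume that $\pi^\sharp$ is anisotropic. Over any extension of $L$ where $\pi$ is isotropic, so are $\pi'$ and $\pi^\sharp$. Hence $\pi$ is anisotropic and $S(\pi)\subset S(\pi^\sharp)$.

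By hypothesis and (P2), the form $\rho$ is hyperbolic over $L(\sqrt{-1})$. By (P3), the form $\rho'=\pi'\perp-c\pi$ represents $1$. Therefore
\[
\qf{-1}\perp\rho'=\pi^\sharp\perp-c\pi
\]
is isotropic. Both summands on the right are anisotropic, so $x=cy$ for some $x\in D(\pi^\sharp)$ and $y\in D(\pi)$.

Now we apply (P1) three times. First, $y\in S(\pi)\subset S(\pi^\sharp)$. Second, $-x\in S(\pi^\sharp)$ because $-1\in D(\pi^\sharp)$. Third, the determinant of $\pi^\sharp$ is $-1$ and is a product of an even number of values of $\pi^\sharp$, so $-1\in S(\pi^\sharp)$. It follows that $c=(-1)(-x)y^{-1}$ lies in $S(\pi^\sharp)$.
\end{proof}

Call a field extension $F/k$ \emph{admissible} if $\Nb_1(\Spec A/k)=H^1(k)$ for every finitely generated $k$-subalgebra $A$ of $F$.

\begin{lemma}\label{tower}
Let $n\geq 2$ and let $\vcd_2(k)\leq n$. Then $k$ has an admissible extension $K$ with $\vcd(K)\leq n-1$.
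\end{lemma}

\begin{proof}
The field $k$ is admissible, and so is any directed union of admissible extensions. Let $F$ be admissible. We first show that each of the following extensions $F'$ of $F$ is admissible over $k$.
\begin{enumerate}
\item[(a)] A finite extension of odd degree.
\item[(b)] $F(Z_\pi)$, where $\pi=\pf{a_1,\dots,a_n}$ and $a_1$ is a sum of two squares in $F$.
\item[(c)] $F(Z_{\pi^\sharp})$, where $\pi=\pf{a_1,\dots,a_n}$ is any $n$-fold Pfister form over $F$.
\end{enumerate}

In each case $F'$ is the function field of an integral $F$-variety $Z$, with $Z=\Spec F'$ in case (a). Let $B$ be a finitely generated $k$-subalgebra of $F'$. It consists of regular functions on some nonempty affine open subset $U$ of $Z$. By spreading out, there are a finitely generated $k$-subalgebra $A$ of $F$, a model $\mathcal Z$ of $Z$ over $A$, and an open subscheme $\mathcal U\subset\mathcal Z$ extending $U$, such that $\mathcal U\to\Spec A$ is surjective and $U\to\Spec B$ extends to a $k$-morphism $\mathcal U\to\Spec B$. In case (a) we may take $\mathcal U=\mathcal Z$ finite \'etale of odd degree over $A$. In cases (b) and (c) we may assume that the $a_j$ are units of $A$ and that $\mathcal Z$ has the same equation as $Z$. In case (b) we may also assume that $a_1$ is a sum of two squares in $A$.

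Let $y$ be a closed point of $\Spec A$ and put $L=k(y)$. We claim that $\Nb_1(\mathcal U_y/L)=H^1(L)$. In case (a) the fibre has a closed point of odd degree, and the claim follows by restriction and corestriction. In the other cases $\mathcal U_y$ is a nonempty open subset of the smooth quadric $\mathcal Z_y$, which has dimension $\geq 2$. Such a quadric is rational over every field where it has a point, so $\mathcal U_y$ and $\mathcal Z_y$ have the same norm group. Since $L$ is finite over $k$, we have $H^{n+1}(L(\sqrt{-1}))=0$, and the claim follows from Lemma \ref{quadrics}.

As $F$ is admissible, (N4) gives $\Nb_1(\mathcal U/k)=H^1(k)$. By (N3) the same holds for $\Spec B$. Thus $F'$ is admissible.

We now define admissible fields $k=F_0\subset F_1\subset\cdots$. Given $F_m$, well-order the quadrics over $F_m$ which occur in (b) and (c) and pass to their function fields one after another, taking unions at limit ordinals. Let $F_{m+1}$ be a $2$-special closure of the resulting field. The union $K$ of the $F_m$ is admissible, and every quadric over $K$ as in (b) or (c) has a $K$-point. An irreducible polynomial over $K$ is defined over some $F_m$ with $m\geq 1$, so its degree is a power of $2$. Hence $K$ is $2$-special.

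Put $E=K(\sqrt{-1})$. It remains to prove that $H^n(E)=0$. For every $n$-fold Pfister form $\pi$ over $K$, the form $\pi_E\cong\pi^\sharp_E$ is isotropic. By (P2), the restriction $H^n(K)\to H^n(E)$ is zero. If $E=K$ we are done. Otherwise $\cores:H^n(E)\to H^n(K)$ is injective. It sends a generator $(x,a_2,\dots,a_n)$, with $x\in E^\times$ and $a_j\in K^\times$, to $(N_{E/K}(x),a_2,\dots,a_n)$. This class vanishes by (P2), because $N_{E/K}(x)$ is a sum of two squares and the quadrics in (b) have $K$-points. So $H^n(E)=0$.
\end{proof}

\begin{lemma}\label{specialize}
Let $X$ be a $k$-scheme of finite type and let $K/k$ be a field extension. Let $\beta\in H^r(k)$ satisfy $\beta_K\in\Nb_r(X/K)$. Then there is a finitely generated $k$-subalgebra $A$ of $K$ such that $\beta_{k(y)}\in\Nb_r(X/k(y))$ for every closed point $y$ of $\Spec A$.
\end{lemma}

\begin{proof}
There are a finite \'etale $K$-algebra $K'$, a point of $X(K')$ and a class $\gamma\in H^r(K')$ with $\beta_K=\cores_{K'/K}(\gamma)$. The field $K$ is the directed union of its finitely generated $k$-subalgebras, and \'etale cohomology commutes with such unions. So for one of these subalgebras $A$, the data come from a finite \'etale $A$-algebra $A'$, a point of $X(A')$ and a class $\gamma\in H^r_{\text{\'et}}(A',\mathbb Z/2)$ with
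\[
\beta_A=\cores_{A'/A}(\gamma)\quad\text{in }H^r_{\text{\'et}}(A,\mathbb Z/2).
\]
Corestriction along a finite \'etale map commutes with base change. Hence $\beta_{k(y)}$ is a corestriction from the \'etale algebra $A'\otimes_Ak(y)$, over which $X$ has a point.
\end{proof}

\begin{lemma}\label{transfer}
Let $d\geq 1$ and $q\geq 0$. Let $X$ be a $k$-scheme of finite type such that $X(K)\neq\emptyset$ for every $2$-special extension $K$ of $k$ with $\vcd(K)\leq d$. If $\vcd_2(k)\leq q+d$, then $\Nb_q(X/k)=H^q(k)$.
\end{lemma}

\begin{proof}
We use induction on $q$, for all fields at once. If $q=0$, then $X$ has a point over a $2$-special closure of $k$. It therefore has a point of odd degree, and $\Nb_0(X/k)=\mathbb Z/2$.

Let $q\geq 1$. It suffices to show that $(c)\cup\beta\in\Nb_q(X/k)$ for $c\in k^\times$ and $\beta\in H^{q-1}(k)$. Apply Lemma \ref{tower} with $n=q+d$ to get an admissible extension $K$ with $\vcd(K)\leq q-1+d$. The hypothesis on $X$ is inherited by $X_K$, so $\beta_K\in\Nb_{q-1}(X/K)$ by induction. Choose $A\subset K$ as in Lemma \ref{specialize}. Since $K$ is admissible, there are closed points $y_j$ of $\Spec A$ and elements $c_j\in k(y_j)^\times$ with $(c)=\sum_j\cores_{k(y_j)/k}(c_j)$. Then
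\[
(c)\cup\beta=\sum_j\cores_{k(y_j)/k}\bigl((c_j)\cup\beta_{k(y_j)}\bigr).
\]
Each term lies in $\Nb_q(X/k)$, by the choice of $A$ together with (N2) and (N1).
\end{proof}

\noindent
We can now prove Theorem \ref{intro1}, which we restate in the terminology introduced above.

\begin{theorem}\label{main}
Let $X$ be of class $d$ over a field $k$ with $\vcd(k)\leq q+d$. Then $N_q(X/k)$ contains $2K_q(k)$ and every symbol which is a local norm from $X$.
\end{theorem}

\begin{proof}
Theorem \ref{ILA} applies over $k(\sqrt{-1})$. Taking norms down to $k$ gives $2K_q(k)\subset N_q(X/k)$. So for a symbol $\{c_1,\dots,c_q\}$ which is a local norm, it is enough to prove that $(c_1,\dots,c_q)\in\Nb_q(X/k)$.

Suppose first that $\Omega_X=\emptyset$. Let $K$ be a $2$-special extension of $k$ with $\vcd(K)\leq d$. Every real closure of $K$ contains a real closure of $k$, so $X$ has a point over it. No finite extension of $K$ has a cubic field extension, so no semisimple $K$-group has a trialitarian factor. Thus $X(K)\neq\emptyset$ by Theorem \ref{HP}. Lemma \ref{transfer} now gives $\Nb_q(X/k)=H^q(k)$.

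In general, consider the \'etale $k$-algebra
\[
L=k[t_1,\dots,t_q]/(t_1^2+c_1,\dots,t_q^2+c_q).
\]
It is a tower of $q$ quadratic algebras, and at the $j$-th step the norm of $t_j$ is $c_j$. The projection formula gives
\[
\cores_{L/k}(t_1,\dots,t_q)=(c_1,\dots,c_q).
\]
Let $M$ be one of the fields of which $L$ is the product. Let $w$ be an ordering of $M$ and let $v$ be its restriction to $k$. Each $c_j=-t_j^2$ is negative at $v$, so $\sgn_v\{c_1,\dots,c_q\}\neq 0$. Since the symbol is a local norm, $X$ has a point over $k_v\cong M_w$. The first case therefore applies over $M$ and gives $\Nb_q(X/M)=H^q(M)$. This holds for every factor $M$, so $(c_1,\dots,c_q)\in\Nb_q(X/k)$ by (N1).
\end{proof}

Every element of $K_1(k)$ is a symbol, so Corollary \ref{intro2} follows. The first part of {\bf Q} is answered by the next corollary.

\begin{corollary}
A field $k$ has $\vcd(k)\leq q+1$ if and only if the following holds. For every finite extension $L/k$ and every homogeneous space $X$ under a connected linear algebraic $L$-group which has a point over each real closure of $L$, one has $N_q(X/L)=K_q(L)$.
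\end{corollary}

\begin{proof}
If $\Omega_X=\emptyset$, every symbol is a local norm, so the condition is necessary by Theorem \ref{main}. For sufficiency, apply the converse in Theorem \ref{ILA} to $k(\sqrt{-1})$, whose finite extensions have no orderings.
\end{proof}

The following corollary covers quadrics, and varieties with no point over any real closure.

\begin{corollary}\label{basic}
In Theorem \ref{main}, assume that $\Omega_X=\{a_1<0\}\cap\dots\cap\{a_n<0\}$ for some $a_j\in k^\times$. Then $N_q(X/k)$ is the group of all local norms from $X$.
\end{corollary}

\begin{proof}
We may assume that $\Omega_X\neq\emptyset$. Let $\alpha\in H^q(k)$ be the image of a local norm. The class $\alpha\cup(a_1,\dots,a_n)$ vanishes over every real closure. By Arason \cite{Arason}, such a class is killed by a power of $(-1)$. So $\alpha\cup s=0$ for a class $s=(a_1,\dots,a_n,-1,\dots,-1)$, which is nonzero over $k_v$ for each $v\in\Omega_X$. By Orlov, Vishik and Voevodsky \cite[Theorem 3.3]{OVV}, the annihilator of a nonzero symbol in $K_*(k)/2$ is generated in degree one. Thus $\alpha$ is a sum of classes $(c_1,\dots,c_q)$ with $(c_1)\cup s=0$. Such a $c_1$ is positive on $\Omega_X$, so Theorem \ref{main} applies to each term.
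\end{proof}

\section{The Norm Principle}

Let $G$ be a simply connected semisimple $k$-group with center $\mu$ and adjoint group $G^{ad}$. Let $\delta:G^{ad}(k)\to H^1(k,\mu)$ be the connecting homomorphism. Its image is the kernel of $H^1(k,\mu)\to H^1(k,G)$. Let $RG^{ad}(k)$ be the group of points $R$-equivalent to the identity. Gille \cite[Th\'eor\`eme A]{Gille97} proved that for every finite extension $L/k$,
\begin{equation}\label{gille}
\cores_{L/k}\bigl(\delta(RG^{ad}(L))\bigr)\subset\delta(RG^{ad}(k)).
\end{equation}

Suppose that $G$ is absolutely simple and let $i$ be a vertex of its Dynkin diagram, numbered as in Bourbaki. Let $\omega_i$ be the fundamental coweight and let $n_i$ be its order modulo the coroot lattice. The cocharacter $n_i\omega_i$ of $G$ restricts to an embedding $\iota_i:\mu_{n_i}\to\mu$. If $i$ is fixed by the Galois action on the diagram, then $\iota_i$ is defined over $k$, and we also write $\iota_i$ for the induced map $k^\times\to H^1(k,\mu)$. In that case the maximal parabolic subgroups obtained by deleting $i$ form a homogeneous space $Y_i$ over $k$. It has a rational point exactly when $i$ is distinguished in the Tits index \cite{Tits}.

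The first two lemmas below are well known; compare \cite{Gille01} and \cite{GSe}.

\begin{lemma}\label{Rtrivial}
If the vertex $i$ is fixed by the Galois action, then $\iota_i(N_1(Y_i/k))\subset\delta(RG^{ad}(k))$.
\end{lemma}

\begin{proof}
Let $L/k$ be finite with $Y_i(L)\neq\emptyset$. Then $\omega_i$ is defined over $L$, as a central cocharacter of a Levi subgroup of $G^{ad}_L$. For $a\in L^\times$ the point $\omega_i(a)$ lies in $RG^{ad}(L)$. It lifts to the point $(n_i\omega_i)(a^{1/n_i})$ of $G$, so $\delta(\omega_i(a))=\iota_i(a)$. Now apply \eqref{gille}.
\end{proof}

\begin{lemma}\label{realclosed}
Let $k$ be real closed and let $G$ be absolutely simple of inner type. Then $\delta(G^{ad}(k))$ is generated by the classes $\iota_i(-1)$ for the distinguished vertices $i$.
\end{lemma}

\begin{proof}
Since $H^1(k,\mu)$ has finite exponent, $\delta$ vanishes on divisible subgroups. In particular it vanishes on unipotent elements, so its image is generated by the groups $\delta(T(k))$ for the maximal $k$-tori $T$ of $G^{ad}$. Put $C=k(\sqrt{-1})$. Every $k$-torus is a product of copies of $\mathbb G_m$, $R_{C/k}\mathbb G_m$ and $R_{C/k}\mathbb G_m/\mathbb G_m$. The groups $C^\times$, $C^\times/k^\times$ and $k_{>0}$ are divisible. So the image of $\delta$ is generated by the classes $\delta(\lambda(-1))$, where $\lambda$ runs over the $k$-cocharacters of $G^{ad}$. After conjugating, $\lambda$ lands in a fixed maximal split torus. As $G$ is of inner type, the cocharacters of that torus are generated by the $\omega_i$ with $i$ distinguished.
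\end{proof}

In the next lemma, orderings and norm groups over an \'etale algebra are taken factor by factor.

\begin{lemma}\label{sap}
Let $k$ be SAP with $\vcd(k)\leq 2$. Let $F$ be an \'etale $k$-algebra and let $Y$ be an $F$-scheme which is of class $1$ over each factor of $F$. Let $x\in F^\times$ have the same sign at any two orderings in $\Omega_Y\subset\Omega(F)$ which agree on $k$. Then $ax\in N_1(Y/F)$ for some $a\in k^\times$.
\end{lemma}

\begin{proof}
The images in $\Omega(k)$ of the compact sets $\Omega_Y\cap\{x>0\}$ and $\Omega_Y\cap\{x<0\}$ are closed, and they are disjoint by hypothesis. Choose $a$ positive on the first and negative on the second. Then $ax$ is positive on $\Omega_Y$, and Corollary \ref{intro2} applies.
\end{proof}

\begin{theorem}\label{center}
Let $\vcd(k)\leq 2$ and let $G=\prod_jR_{k_j/k}G_j$, where the $G_j$ are absolutely simple and simply connected. Assume that $k_j$ is SAP whenever $G_j$ is trialitarian. If $\eta\in H^1(k,\mu)$ lies in $\delta(G^{ad}(k_v))$ for every ordering $v$, then $\eta\in\delta(G^{ad}(k))$.
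\end{theorem}

\begin{proof}
By Shapiro's lemma we may assume that $G$ is absolutely simple. In types $G_2$, $F_4$ and $E_8$ the center is trivial. If $G$ is classical, apply Theorem \ref{HP}(2) to the image of $\eta$ in $H^1(k,G)$.

\emph{Type $E_6$.} Choose an extension $k'/k$ of degree a power of $2$ which contains $\sqrt{-1}$ and over which $G$ is of inner type. Over $k'$ the map $\iota_1:\mu_3\to\mu$ is an isomorphism, and $N_1(Y_1/k')=k'^\times$ by Theorem \ref{ILA}. So $H^1(k',\mu)=\delta(RG^{ad}(k'))$ by Lemma \ref{Rtrivial}. Since $\mu$ has order $3$, the corestriction to $H^1(k,\mu)$ is surjective. We conclude by \eqref{gille}.

\emph{Type $E_7$.} The map $\iota_7:\mu_2\to\mu$ is an isomorphism, so $\eta=\iota_7(c)$ for some $c\in k^\times$. Let $v\in\Omega_{Y_7}$. The vertex $7$ is not distinguished over $k_v$. By the tables in \cite{Tits}, the distinguished vertices then lie in $\{1,3,4,6\}$. The corresponding coweights belong to the coroot lattice, so $\delta(G^{ad}(k_v))$ is trivial by Lemma \ref{realclosed}. Hence $c$ is positive at $v$. Corollary \ref{intro2} gives $c\in N_1(Y_7/k)$, and we conclude by Lemma \ref{Rtrivial}.

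\emph{Trialitarian type $D_4$.} Let $F/k$ be the cubic field extension defined by the Galois action on the three outer vertices. Over $F$ one outer vertex $i$ is fixed. Put $Y=Y_i$, a homogeneous space over $F$. The embeddings attached to the three outer vertices define an exact sequence
\[
1\to\mu_2\to R_{F/k}\mu_2\to\mu\to 1,
\]
in which the first map is the diagonal. It splits because $[F:k]$ is odd. The induced map $F^\times\to H^1(k,\mu)$ is $\cores_{F/k}\circ\,\iota_i$. It is surjective and trivial on $k^\times$. Let $x\in F^\times$ map to $\eta$.

Suppose that two distinct orderings in $\Omega_Y$ lie over the same ordering $v$ of $k$. Then $F\otimes k_v=k_v^3$ and $G$ is of inner type over $k_v$. The three orderings over $v$ correspond to the outer vertices, and those in $\Omega_Y$ correspond to the vertices which are not distinguished. The group $H^1(k_v,\mu)$ is $\{\pm1\}^3$ modulo the diagonal, and $\eta$ maps to the vector of signs of $x$. By Lemma \ref{realclosed}, after multiplying by a common sign this vector has entry $+1$ at each vertex which is not distinguished. So $x$ satisfies the hypothesis of Lemma \ref{sap}.

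Multiplying $x$ by an element of $k^\times$, we may thus assume that $x\in N_1(Y/F)$. Lemma \ref{Rtrivial} over $F$ and \eqref{gille} then give $\eta\in\delta(RG^{ad}(k))$.
\end{proof}

To pass from this Hasse principle to the norm principle we compute corestrictions over the real closures, as in Black \cite[Lemma 4.2]{Black} and \cite[\S 6]{BCM}. The hypothesis of Theorem \ref{intro3} means that the simply connected cover of the derived group of $H$ satisfies the hypothesis of Theorem \ref{center}.

\begin{proof}[Proof of Theorem \ref{intro3}]
Let $H'$ be the derived group of $H$ and let $G$ be its simply connected cover. Let $g\in G^{ad}(L)$ and put $\eta=\cores_{L/k}(\delta(g))$. For an ordering $v$, let $g_1,\dots,g_r$ be the images of $g$ under the $k$-embeddings $L\to k_v$. The other factors of $L\otimes k_v$ are algebraically closed, so the image of $\eta$ over $k_v$ is $\delta(g_1\cdots g_r)$. Theorem \ref{center} now shows that
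\begin{equation}\label{cores}
\cores_{L/k}\bigl(\delta(G^{ad}(L))\bigr)\subset\delta(G^{ad}(k)).
\end{equation}

The homomorphism $\varphi$ factors through the torus $T=H/H'$, so we may assume that it is the quotient map. Let $Z$ be the center of $H$, let $Z'=Z\cap H'$, and let $p:\mu\to Z'$ be the natural map. The exact sequence $1\to Z'\to Z\to T\to 1$ has a connecting map $\partial$, which takes norms to corestrictions. Over any extension $M$ of $k$, a point $t\in T(M)$ lies in $\varphi(H(M))$ if and only if $\partial(t)$ becomes trivial in $H^1(M,H')$. Since $H'/Z'=G^{ad}$, this happens exactly when $\partial(t)\in p_*\delta(G^{ad}(M))$. By \eqref{cores}, this condition passes from $t\in T(L)$ to $N_{L/k}(t)$.
\end{proof}

\section{$R$-Equivalence on Adjoint Groups}

We follow the conventions of \cite{KMRT}. Let $A$ be a central simple $k$-algebra of degree $2n\geq 6$ with an orthogonal involution $\sigma$. A \emph{similitude} is an element $g\in A$ whose \emph{multiplier} $m=\sigma(g)g$ lies in $k^\times$. It is \emph{proper} if $\Nrd(g)=m^n$. Let $G^+(A,\sigma)$ be the group of multipliers of proper similitudes. Let $\Hyp(A,\sigma)$ be the group generated by the norms from the finite extensions of $k$ over which $\sigma$ is hyperbolic. The adjoint classical groups of type $D_n$ are the groups $\PGO^+(A,\sigma)$, and Merkurjev \cite[Theorem 1]{MerkurjevR} proved that
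\begin{equation}\label{merk}
\PGO^+(A,\sigma)(k)/R\cong G^+(A,\sigma)/k^{\times2}\Hyp(A,\sigma).
\end{equation}

The following example needs no assumption on $\vcd(k)$. Obstructions to $R$-triviality coming from the Clifford algebra appear earlier in \cite{MerkurjevR} and \cite{BMT}.

\begin{lemma}\label{example}
If $k$ is not SAP, there is an algebra with orthogonal involution $(A,\sigma)$ of degree $8$ over $k$ such that $\PGO^+(A,\sigma)(k)/R$ is not trivial.
\end{lemma}

\begin{proof}
Choose $x,y\in k^\times$ such that $U_-=\{x<0\}\cap\{y<0\}$ is not of the form $\{c<0\}$, and put $U_+=\{x<0\}\cap\{y>0\}$. Let $Q$ be the quaternion algebra with standard generators satisfying $i^2=-1$ and $j^2=x$. Let $\tau$ be its orthogonal involution with $\tau(i)=-i$ and $\tau(j)=j$. It has discriminant $-1$. On $A=M_4(k)\otimes Q$, let $\sigma$ be the tensor product of $\tau$ with the involution adjoint to $\qf{1,1,1,y}$. Over any splitting field of $Q$, the involution $\sigma$ is adjoint to
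\[
\phi=\qf{1,1,1,y}\otimes\qf{1,1}.
\]
The element $1\otimes j$ has multiplier $x$ and reduced norm $x^4$. Hence $x\in G^+(A,\sigma)$.

Let $L/k$ be a finite extension over which $\sigma$ is hyperbolic. The signature of $\phi$ at any ordering is $4$ or $8$. So $Q$ is not split by any real closure of $L$, and $x$ is negative at all orderings of $L$. Moreover $\phi$ is hyperbolic over the function field of the conic of $Q_L$, so its Clifford invariant $(-1,y)$ vanishes there. By Witt's theorem on the Brauer kernel of a conic, either $(-1,y)_L=0$ or $(-1,y)_L=(-1,x)_L$. In the first case all orderings of $L$ lie over $U_+$. In the second they all lie over $U_-$.

A norm from $L$ is positive at every ordering which does not extend to $L$. So if $x$ belonged to $k^{\times2}\Hyp(A,\sigma)$, we could write $x=b^2c_+c_-$ with $\{c_+<0\}\subset U_+$ and $\{c_-<0\}\subset U_-$. On $U_-$ we have $x<0$ and $c_+>0$. It would follow that $\{c_-<0\}=U_-$, contrary to the choice of $x$ and $y$. The lemma now follows from \eqref{merk}.
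\end{proof}

The lemma applies, for instance, to $\mathbb R(x,y)$ and $\mathbb R((x))((y))$, both of which have virtual cohomological dimension $2$.

\begin{proof}[Proof of Theorem \ref{intro4}]
The condition is necessary by Lemma \ref{example}. Assume that $k$ is SAP. Types $A$, $B$ and $C$ are settled in \cite{KP}. By \eqref{merk}, it remains to show that every $m\in G^+(A,\sigma)$ lies in $k^{\times2}\Hyp(A,\sigma)$.

Let $F$ be the quadratic \'etale $k$-algebra defined by the discriminant of $\sigma$. Let $Y$ be the scheme of isotropic right ideals of $A$ of reduced dimension $n$. It has a point over an extension of $k$ exactly when $\sigma$ becomes hyperbolic. It is naturally an $F$-scheme, and over each factor of $F$ it is a homogeneous space under $\PGO^+(A,\sigma)$. Thus
\[
\Hyp(A,\sigma)=N_{F/k}\bigl(N_1(Y/F)\bigr).
\]
The multiplier of a proper similitude is a norm from $F$ \cite[Theorem 13.38]{KMRT}. Write $m=N_{F/k}(x)$.

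Suppose that two distinct orderings in $\Omega_Y$ lie over the same ordering $v$ of $k$. Then $F\otimes k_v=k_v\times k_v$, and $\sigma$ is not hyperbolic over $k_v$. If $A$ were not split over $k_v$, then $\sigma$ would be adjoint there to the unique skew-hermitian form of rank $n$ over the quaternions. That form has discriminant $(-1)^n$, so $n$ would be even and the form would be hyperbolic. Hence $A$ is split over $k_v$, and $\sigma$ is adjoint to a quadratic form of nonzero signature. Its multipliers are positive, so $m>_v0$ and $x$ has the same sign at the two orderings.

By Lemma \ref{sap} there is $a\in k^\times$ with $ax\in N_1(Y/F)$. Therefore $a^2m=N_{F/k}(ax)$ lies in $\Hyp(A,\sigma)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arason} J. K. Arason, \emph{Primideale im graduierten Wittring und im mod $2$ Cohomologiering}, Math. Z. \textbf{145} (1975), 139--143.

\bibitem{AP} M. Archita and R. Preeti, \emph{Rational equivalence on adjoint groups of type $D_n$ over fields of virtual cohomological dimension $2$}, Trans. Amer. Math. Soc. \textbf{375} (2022).

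\bibitem{BM} P. Barquero and A. Merkurjev, \emph{Norm principle for reductive algebraic groups}, Algebra, arithmetic and geometry (Mumbai, 2000), Tata Inst. Fund. Res., 2002, 123--137.

\bibitem{BT} H. Bass and J. Tate, \emph{The Milnor ring of a global field}, Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer, 1973, 349--446.

\bibitem{BP} E. Bayer-Fluckiger and R. Parimala, \emph{Classical groups and the Hasse principle}, Ann. of Math. (2) \textbf{147} (1998), 651--693.

\bibitem{BMT} G. Berhuy, M. Monsurr\`o and J.-P. Tignol, \emph{Cohomological invariants and $R$-triviality of adjoint classical groups}, Math. Z. \textbf{248} (2004), 313--323.

\bibitem{BCM} N. Bhaskhar, V. Chernousov and A. Merkurjev, \emph{The norm principle for type $D_n$ groups over complete discretely valued fields}, Trans. Amer. Math. Soc. \textbf{372} (2019), 97--117.

\bibitem{Black} J. Black, \emph{Implications of the Hasse principle for zero cycles of degree one on principal homogeneous spaces}, arXiv:1010.1582.

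\bibitem{Gille97} P. Gille, \emph{La $R$-\'equivalence sur les groupes alg\'ebriques r\'eductifs d\'efinis sur un corps global}, Publ. Math. IH\'ES \textbf{86} (1997), 199--235.

\bibitem{Gille01} P. Gille, \emph{Cohomologie galoisienne des groupes quasi-d\'eploy\'es sur des corps de dimension cohomologique $\leq 2$}, Compositio Math. \textbf{125} (2001), 283--325.

\bibitem{GSe} P. Gille and N. Semenov, \emph{Zero-cycles on projective varieties and the norm principle}, Compos. Math. \textbf{146} (2010), 457--464.

\bibitem{GS} P. Gille and T. Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem{Hoffmann} D. W. Hoffmann, \emph{Twisted Pfister forms}, Doc. Math. \textbf{1} (1996), 67--102.

\bibitem{ILA1} D. Izquierdo and G. Lucchini Arteche, \emph{Homogeneous spaces, algebraic $K$-theory and cohomological dimension of fields}, J. Eur. Math. Soc. \textbf{24} (2022), arXiv:1812.04668.

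\bibitem{ILA2} D. Izquierdo and G. Lucchini Arteche, \emph{Transfer principles for Galois cohomology and Serre's conjecture II}, arXiv:2308.00903.

\bibitem{KK} K. Kato and T. Kuzumaki, \emph{The dimension of fields and algebraic $K$-theory}, J. Number Theory \textbf{24} (1986), 229--244.

\bibitem{KS} K. Kato and S. Saito, \emph{Unramified class field theory of arithmetical surfaces}, Ann. of Math. (2) \textbf{118} (1983), 241--275.

\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc. Colloq. Publ. 44, 1998.

\bibitem{KP} A. Kulshrestha and R. Parimala, \emph{$R$-equivalence in adjoint classical groups over fields of virtual cohomological dimension $2$}, Trans. Amer. Math. Soc. \textbf{360} (2008), 1193--1221.

\bibitem{Lam} T. Y. Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

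\bibitem{MerkurjevU} A. Merkurjev, \emph{Simple algebras and quadratic forms}, Math. USSR-Izv. \textbf{38} (1992), 215--221.

\bibitem{MerkurjevR} A. Merkurjev, \emph{$R$-equivalence and rationality problem for semisimple adjoint classical algebraic groups}, Publ. Math. IH\'ES \textbf{84} (1996), 189--213.

\bibitem{OVV} D. Orlov, A. Vishik and V. Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. (2) \textbf{165} (2007), 1--13.

\bibitem{Scavia} F. Scavia, \emph{The norm principle for extended Clifford groups}, arXiv:2609.30607.

\bibitem{Scheiderer} C. Scheiderer, \emph{Hasse principles and approximation theorems for homogeneous spaces over fields of virtual cohomological dimension one}, Invent. Math. \textbf{125} (1996), 307--365.

\bibitem{Serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{Tits} J. Tits, \emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. 9, Amer. Math. Soc., 1966, 33--62.

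\bibitem{Voevodsky} V. Voevodsky, \emph{Motivic cohomology with $\mathbb Z/2$-coefficients}, Publ. Math. IH\'ES \textbf{98} (2003), 59--104.

\bibitem{Wittenberg} O. Wittenberg, \emph{Sur une conjecture de Kato et Kuzumaki concernant les hypersurfaces de Fano}, Duke Math. J. \textbf{164} (2015), 2185--2211.

\end{thebibliography}

\end{document}
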